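# An elementary proof of finite-energy global well-posedness for the Chern–Simons–Higgs equations in Lorenz gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Selberg and Tesfahun that the Chern–Simons–Higgs equations in Lorenz gauge are globally well posed for finite-energy data. We use no $X^{s,b}$ spaces, wave-Sobolev product laws or Littlewood–Paley decompositions. The solution is constructed in an elliptic gauge from Strichartz's original $L^6$ estimate. Its regularity in Lorenz gauge then follows from the energy flux through null planes and Plancherel's theorem. The proof also gives uniqueness in the whole energy class.

## 1. Introduction

### The theorem

On $\mathbb R^2$ write $h^\perp=(-h_2,h_1)$ and $\operatorname{curl}h=\partial_1h_2-\partial_2h_1$. The unknowns on $\mathbb R^{1+2}$ are a real potential $A=(A_0,\mathbf A)$, a complex field $\phi$, and its covariant time derivative $\psi$. Put $D_\mu=\partial_\mu-iA_\mu$, $\mathbf D=(D_1,D_2)$, and
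$$
\rho=2\operatorname{Im}(\bar\phi\psi),\qquad j=2\operatorname{Im}(\bar\phi\,\mathbf D\phi),\qquad W(\phi)=\phi V'(|\phi|^2).
$$
We assume that $V\in C^\infty([0,\infty);\mathbb R)$, that $V(0)=0$, and that all derivatives of $V$ have polynomial growth. Rescaling $\phi$ and $V$ makes the coupling constant equal to $1$. The equations are then
$$
D_0\phi=\psi,\qquad D_0\psi=\mathbf D\cdot\mathbf D\phi-W(\phi),\tag{1}
$$
$$
\operatorname{curl}\mathbf A=\rho,\qquad \partial_t\mathbf A-\nabla A_0=j^\perp,\tag{2}
$$
and the Lorenz condition is
$$
\partial_tA_0=\operatorname{div}\mathbf A.\tag{3}
$$
Let $\mathcal E=H^1\times L^2$, $\mathcal H=(\dot H^{1/2})^3\times\mathcal E$ and $\mathcal H^s=\langle\nabla\rangle^{-s}\mathcal H$. Set
$$
\mathcal I(t)=\|\phi\|_2+\sum_{\mu=0}^2\|D_\mu\phi\|_2,\qquad
E(t)=\int\big(|\psi|^2+|\mathbf D\phi|^2+V(|\phi|^2)\big)\,dx .
$$
Solutions are understood in the sense of distributions.

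**Theorem.** *Let $d=(a_0,\mathbf a,\phi_0,\psi_0)\in\mathcal H$ satisfy the constraint $\operatorname{curl}\mathbf a=2\operatorname{Im}(\bar\phi_0\psi_0)$.*

**(a)** *There is a solution $(A,\phi,\psi)\in C(I_*;\mathcal H)$ of (1)–(3) with data $d$, on an open interval $I_*\supset[-T,T]$. Here $T>0$ is a continuous decreasing function of $\mathcal I(0)$. The energy $E$ is conserved.*

**(b)** *If $V(r)\ge-\alpha^2r$ for some $\alpha$ and all $r\ge0$, then $I_*=\mathbb R$.*

**(c)** *On any interval $I\ni0$ there is at most one solution in $C(I;\mathcal H)$ with data $d$.*

**(d)** *For compact $I\subset I_*$, the data-to-solution map near $d$ is the restriction of a $C^\infty$ map from an open subset of $\mathcal H$ to $C(I;\mathcal H)$. If $d\in\mathcal H^s$ with $s\ge0$, the solution belongs to $C(I_*;\mathcal H^s)$. If this holds for all $s$, the solution is smooth.*

Since $\|A_\mu\phi\|_2\lesssim\|A_\mu\|_{\dot H^{1/2}}\|\phi\|_{H^1}$, one may equally use $\partial_t\phi=\psi+iA_0\phi$ in place of $\psi$. The same inequality gives $\mathcal I(0)\lesssim\|d\|_{\mathcal H}+\|d\|_{\mathcal H}^2$. The theorem therefore contains the main result of Selberg and Tesfahun [ST, Theorems 2.1–2.3]. Their separate local theorem below the energy regularity is neither used nor reproved here.

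### Previous results

Chae and Choe [CC] proved global well-posedness with one more derivative, and Huh [H] obtained local results arbitrarily close to the energy regularity. The known proofs at energy regularity are as follows.

* Selberg and Tesfahun [ST] iterate in $X^{s,b}$ spaces. They use null structure in both equations and the wave-Sobolev product theorem of D'Ancona, Foschi and Selberg. Uniqueness holds in the iteration space. Huh and Oh [HO] improved the local theory to $\phi\in H^{3/4+}$ with the same kind of machinery.
* Selberg and Oliveira da Silva [SO] proved unconditional uniqueness, for $A\in CH^{1/2}$ and polynomial $V$, by a further bootstrap in $X^{s,b}$ spaces.
* Oh [O] treated the Coulomb gauge for polynomial $V$, using Littlewood–Paley theory and the Klainerman–Tataru refinement of the Strichartz estimates.
* Pecher [P] treated the temporal gauge in $X^{s,b}$ spaces.

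### What is new

The contribution is the proof, which separates two tasks.

1. **Constructing the solution needs no null structure.** In a Coulomb-type gauge, freezing one factor in a convolution bounds the potential in $L^3_tL^\infty_x$ (Lemma 2). This replaces the frequency analysis in [O].
2. **Passing to Lorenz gauge is a linear problem.** It requires solving one scalar wave equation with a known source. The necessary null form estimate follows from the energy identity on a half-plane (Lemma 3). This replaces the $X^{s,b}$ analysis in [ST, HO].

Uniqueness in the full class, including $A\in C\dot H^{1/2}$ and non-polynomial $V$, takes only a few more lines. The finite-energy Coulomb theorem of [O] is obtained along the way.

The use of $(\phi,D_0\phi)$ as unknowns, which makes the elliptic equations triangular, is due to Oh [O]. Lemma 3 is an estimate of Klainerman–Machedon type [KM], and we do not claim the inequality itself as new. Combining plane waves with null energy flux is an idea found in Tataru [T] and Klainerman–Rodnianski [KR]; see [KRT, WZ] for other physical-space methods. Lemma 4 is a device going back to Ebin and Marsden [EM]. The final Grönwall argument is as in [ST].

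### Tools and conventions

The only dispersive estimate we quote is that of Strichartz [S] (see also [Q, Theorem 1.2]):
$$
\|e^{\pm it\langle\nabla\rangle}f\|_{L^6(\mathbb R^{1+2})}\lesssim\|f\|_{H^{1/2}(\mathbb R^2)}.\tag{4}
$$
We also use the Sobolev embeddings, in particular $\dot H^{1/2}\subset L^4$, $L^{4/3}\subset\dot H^{-1/2}$, and $H^1\subset L^q$ for $2\le q<\infty$. The diamagnetic inequality $|\nabla|\phi||\le|\mathbf D\phi|$ and the $L^p$ boundedness of Riesz transforms are each used once.

We abbreviate $L^q(I;Y)$ and $C(I;Y)$ to $L^qY$ and $CY$, where $I$ is a compact interval. Constants may depend on $V$ and on an upper bound for $|I|$. Smoothness of maps is meant over $\mathbb R$.

## 2. The estimates

Let $L(u,v)=(v,\Delta u-u)$. The Klein–Gordon group $e^{tL}$ is unitary on $\mathcal E$ and on $\mathcal E^-=H^{11/12}\times H^{-1/12}$. Let $X=X(I)$ be the Banach space of $U=(u,v)\in C\mathcal E$ with
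$$
\|U\|_X=\|U\|_{L^\infty\mathcal E}+\|\partial_tU-LU\|_{L^1\mathcal E}<\infty .
$$

Let $K(x)=x/(2\pi|x|^2)$ be the kernel of $\nabla\Delta^{-1}$. Put $K_0=\eta K$, where $\eta\in C_c^\infty$ is real and equals $1$ on the unit disc. Then $|\widehat{K_0}(\xi)|\lesssim\langle\xi\rangle^{-1}$, because $\widehat{K_0}$ is the convolution of a Schwartz function with a function of size $|\xi|^{-1}$. Let $S$ be the space of $U\in C\mathcal E$ with
$$
\|U\|_S=\|U\|_{L^\infty\mathcal E}+\|u\|_{L^6C^{1/12}}+\sum_{w\in\{v,\partial_1u,\partial_2u\}}\|K_0*w\|_{L^6L^\infty}<\infty .
$$
The Hölder norm here includes the supremum norm.

**Lemma 1.** *For $U\in C\mathcal E$,*
$$
\|U\|_S\lesssim\|U\|_{L^\infty\mathcal E}+\|\partial_tU-LU\|_{L^1\mathcal E^-}\le\|U\|_X .
$$

*Proof.* By (4) and the embedding $\langle\nabla\rangle^{-5/12}L^6\subset C^{1/12}$,
$$
\|e^{\pm it\langle\nabla\rangle}f\|_{L^6C^{1/12}}\lesssim\|f\|_{H^{11/12}}.
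$$
If $U=e^{tL}U_0$, then $u$ and each $K_0*w$ have the form $\sum_\pm e^{\pm it\langle\nabla\rangle}f_\pm$ with $\|f_\pm\|_{H^{11/12}}\lesssim\|U_0\|_{\mathcal E^-}$. Duhamel's formula and Minkowski's inequality give the general case. ∎

Potentials will lie in the space $P$ of $\beta\in C\dot H^{1/2}$ with
$$
\|\beta\|_P=\|\beta\|_{L^\infty\dot H^{1/2}}+\|\nabla\beta\|_{L^6L^2}+\|\beta\|_{L^3L^\infty}<\infty .
$$

**Lemma 2.** *Let $U=(u,v)$ and $U'=(u',v')$ belong to $S$. Let $w\in\{v',\partial_1u',\partial_2u'\}$ and $\beta\in P$. Then*
$$
\|K*(\bar uw)\|_P\lesssim\|U\|_S\|U'\|_S,\tag{5}
$$
$$
\|K*(\beta\bar uu')\|_P\lesssim\|\beta\|_P\|U\|_S\|U'\|_S,\tag{6}
$$
$$
\|\beta u\|_{L^3H^1}+\|\beta u\|_{L^\infty L^2}\lesssim\|\beta\|_P\|U\|_S.\tag{7}
$$

*Proof.* At a fixed time, since $K-K_0\in L^4$,
$$
\|K*h\|_{\dot H^{1/2}}+\|(K-K_0)*h\|_\infty\lesssim\|h\|_{4/3},\qquad
\|\nabla (K*h)\|_2\lesssim\|h\|_2 .
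$$
By Hölder's inequality, both $h=\bar uw$ and $h=\beta\bar uu'$ are bounded in $CL^{4/3}\cap L^6L^2$ by the required products of norms. So for (5) and (6) it remains to bound $K_0*h$ in $L^3L^\infty$.

For (5), freeze $\bar u$ at the point $x$:
$$
K_0*(\bar uw)(x)=\bar u(x)\,(K_0*w)(x)+\int K_0(x-y)\big(\bar u(y)-\bar u(x)\big)w(y)\,dy .
$$
Since $|x|^{1/12}K_0\in L^2$, the Cauchy–Schwarz inequality gives
$$
\|K_0*(\bar uw)\|_\infty\lesssim\|u\|_{C^{1/12}}\big(\|K_0*w\|_\infty+\|w\|_2\big).
$$
Both factors lie in $L^6_t$, which proves (5).

For (6), use $K_0\in L^{3/2}$ and $\|\beta\bar uu'\|_3\le\|\beta\|_4\|u\|_{24}\|u'\|_{24}$.

For (7), use $\|\beta u\|_2\le\|\beta\|_4\|u\|_4$ and $\|\nabla(\beta u)\|_2\le\|\beta\|_\infty\|\nabla u\|_2+\|\nabla\beta\|_2\|u\|_\infty$. ∎

The next lemma is the only place where null structure is used.

**Lemma 3.** *Let $U,U'\in X(I)$ and $Q=Q(u,u')=\partial_1u\,\partial_2u'-\partial_2u\,\partial_1u'$. For every interval $J\subset I$,*
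$$
\Big\|\int_Je^{it|\nabla|}Q(t)\,dt\Big\|_{\dot H^{-1/2}}\lesssim|J|^{1/2}\|U\|_X\|U'\|_X .
$$

*Proof.* Mollifying $U,U'$ in $x$ does not increase their norms, and the corresponding $Q$ converge in $L^1(J\times\mathbb R^2)$. By Fatou's lemma on the Fourier side, we may therefore assume that $U,U'$ have been mollified.

For a unit vector $\omega$, write $\partial_\perp=\omega^\perp\cdot\nabla$. Denote integration over the null plane $x\cdot\omega-t=s$ by
$$
R_\omega f(s)=\int_J\int_{\mathbb R}f\big(t,(s+t)\omega+y\omega^\perp\big)\,dy\,dt .
$$

*Energy flux.* Let $(F_1,F_2)=\partial_tU-LU$ and $e=|v|^2+|\nabla u|^2+|u|^2$. Then
$$
\partial_te=2\operatorname{div}\operatorname{Re}(\bar v\nabla u)+g,\qquad
g=2\operatorname{Re}(\bar uF_1+\nabla\bar u\cdot\nabla F_1+\bar vF_2),
$$
and $\|g\|_{L^1L^1}\lesssim\|U\|_X^2$. Integrating over a moving half-plane gives
$$
\frac d{dt}\int_{x\cdot\omega>s+t}e\,dx
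=-\int_{x\cdot\omega=s+t}\big(|v+\omega\cdot\nabla u|^2+|\partial_\perp u|^2+|u|^2\big)\,dy+\int_{x\cdot\omega>s+t}g\,dx .
$$
Integration over $J$ proves the first of the following bounds. The second follows from Fubini's theorem:
$$
\big\|R_\omega(|\partial_\perp u|^2)\big\|_{L^\infty_s}\lesssim\|U\|_X^2,\qquad
\big\|R_\omega(|\nabla u|^2)\big\|_{L^1_s}\le|J|\,\|U\|_X^2 .
$$
The same bounds hold for $U'$.

*Null structure.* A determinant is invariant under rotations, so $|Q|\le|\partial_\perp u||\nabla u'|+|\nabla u||\partial_\perp u'|$. Cauchy–Schwarz on each null plane gives
$$
|R_\omega Q|^2\le2R_\omega(|\partial_\perp u|^2)\,R_\omega(|\nabla u'|^2)+2R_\omega(|\nabla u|^2)\,R_\omega(|\partial_\perp u'|^2).
$$
Hence $\|R_\omega Q\|_{L^2_s}^2\lesssim|J|\,\|U\|_X^2\|U'\|_X^2$, uniformly in $\omega$.

*Plancherel.* The Fourier transform of $\int_Je^{it|\nabla|}Q\,dt$ at $\xi=r\omega$, $r>0$, is
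$$
\int_J\int e^{-ir(x\cdot\omega-t)}Q(t,x)\,dx\,dt=\widehat{R_\omega Q}(r).
$$
In the plane, $|\xi|^{-1}d\xi=dr\,d\omega$. The squared $\dot H^{-1/2}$ norm is therefore a constant times
$$
\int_{S^1}\int_0^\infty|\widehat{R_\omega Q}(r)|^2\,dr\,d\omega\lesssim\int_{S^1}\|R_\omega Q\|_{L^2_s}^2\,d\omega .
$$
This proves the lemma. ∎

## 3. Symmetries

**Charge and gauge.** Let $(A,\phi,\psi)\in C\mathcal H$ solve (1). The second equation in (1) means that
$$
\iint\big(-\psi\,\overline{D_0\zeta}+\mathbf D\phi\cdot\overline{\mathbf D\zeta}+W(\phi)\bar\zeta\,\big)\,dx\,dt=0\tag{8}
$$
for test functions $\zeta$. Since $A\in CL^4$ and $H^1(\mathbb R^3)\subset L^4$, this extends to all $\zeta\in H^1(\mathbb R^3)$ with compact support in the interior of $I\times\mathbb R^2$. Take $\zeta=i\theta\phi$, with $\theta$ a real test function. The real part of (8) gives
$$
\partial_t\rho=\operatorname{div}j.\tag{9}
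$$

Let $\mathcal G$ be the space of real $\chi$ with $\chi,\partial_t\chi,\nabla\chi\in C\dot H^{1/2}$. Since $\mathcal G\subset CW^{1,4}\subset CL^\infty$, multiplication by $\chi$ is bounded on $C\mathcal E$, with norm $\lesssim\|\chi\|_{\mathcal G}$. By the exponential series, the gauge transformation
$$
(\chi;A,\phi,\psi)\longmapsto(A+\partial\chi,\ e^{i\chi}\phi,\ e^{i\chi}\psi)\tag{10}
$$
is a smooth map $\mathcal G\times C\mathcal H\to C\mathcal H$. It preserves $\rho$, $j$, $\mathcal I$, $E$ and (2). It also preserves (1), because multiplication by $e^{\pm i\chi}$ preserves the enlarged class of test functions in (8).

**Translations.** Higher regularity will follow from smooth dependence, without further estimates. In the next lemma, $Y$ and $Z$ are closed translation-invariant subspaces of finite products of $L^2$-based Sobolev spaces.

**Lemma 4.** *Let $\Phi$ be a smooth map from an open subset of $Y$ to $C(I;Z)$ that commutes with spatial translations $\tau_y$. If $d$ is in its domain and $\langle\nabla\rangle^sd\in Y$ with $s\geq 0$, then $\langle\nabla\rangle^s\Phi(d)\in C(I;Z)$.*

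*Proof.* Write $s=k+\theta$ with $k$ an integer and $0\le\theta<1$. The map $y\mapsto\tau_yd$ is $C^k$. Hence so is $y\mapsto\Phi(\tau_yd)=\tau_y\Phi(d)$ near $y=0$. Thus $\partial^\gamma\Phi(d)\in CZ$ for $|\gamma|\le k$.

By the chain rule, $\tau_y\partial^\gamma\Phi(d)$ is a smooth, hence locally Lipschitz, function of $(\tau_y\partial^\delta d)_{|\delta|\le k}$. So for small $y$,
$$
\|(\tau_y-1)\partial^\gamma\Phi(d)\|_{CZ}\lesssim_d\sum_{|\delta|\le k}\|(\tau_y-1)\partial^\delta d\|_Y .
$$
If $\theta>0$, square this and integrate against $|y|^{-2-2\theta}dy$. The difference characterization of fractional Sobolev norms gives the claim, with continuity in $t$ by dominated convergence. ∎

## 4. The solution in an elliptic gauge

Let $\mathcal B$ be the space of real curl-free vector fields $\mathbf b(x)$ with $\langle\nabla\rangle\mathbf b\in\dot H^{1/2}$. Such fields are bounded and have $\nabla\mathbf b\in L^2$, so their components belong to $P$. We construct a solution $(B,u,v)$ of (1)–(2) with $\operatorname{div}\mathbf B=\operatorname{div}\mathbf b$. The Coulomb gauge is the case $\mathbf b=0$. Allowing a time-independent $\mathbf b$ will keep the gauge function in Section 5 bounded.

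Given $U=(u,v)\in C\mathcal E$, define successively
$$
\begin{aligned}
\rho&=2\operatorname{Im}(\bar uv),&\qquad \mathbf B&=\mathbf b+\nabla^\perp\Delta^{-1}\rho,\\
j&=2\operatorname{Im}(\bar u\nabla u)-2\mathbf B|u|^2,& B_0&=\Delta^{-1}\operatorname{curl}j .
\end{aligned}\tag{11}
$$
In this section, covariant derivatives refer to $B$. Equation (1) becomes
$$
\partial_tU-LU=N(\mathbf b,U),\tag{12}
$$
where
$$
N(\mathbf b,U)=\big(iB_0u,\ \ iB_0v-i\operatorname{div}(\mathbf Bu)-i\mathbf B\cdot\mathbf Du+u-W(u)\big).
$$

**Proposition 5.** *For $(\mathbf b,U_0)\in\mathcal B\times\mathcal E$, equation (12) has a unique maximal solution $U\in C(I_*;\mathcal E)$ with $U(0)=U_0$. For compact $I\subset I_*$, the pair $(B,U)$ lies in $P^3\times X$ and depends smoothly on $(\mathbf b,U_0)$ there. It solves (1)–(2) and conserves $E$. The interval $I_*$ has the properties stated in (a) and (b).*

*Proof.* **Step 1: existence.** By (5) and (6), $B$ is a continuous polynomial map from $\mathcal B\times S$ to $P^3$. By (7), so is $B_\mu u$ with values in $L^3H^1$, and so is $\mathbf Du$ with values in $CL^2$. Since $P\subset L^3L^\infty$, the same holds for $B_0v$ and $\mathbf B\cdot\mathbf Du$ with values in $L^3L^2$.

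The map $W:H^1\to L^2$ is smooth, and all its derivatives are bounded on bounded sets. This follows from Taylor's formula, $W(0)=0$, polynomial growth, and $H^1\subset L^q$. Consequently
$$
N:\mathcal B\times S\to L^3\mathcal E\ \text{ is smooth, and }N,\ DN\text{ are bounded on bounded sets.}\tag{13}
$$

By Lemma 1 and the inequality $\|N\|_{L^1\mathcal E}\le|I|^{2/3}\|N\|_{L^3\mathcal E}$, the map
$$
U\mapsto e^{tL}U_0+\int_0^te^{(t-t')L}N(\mathbf b,U)(t')\,dt'
$$
is a contraction on the ball of radius $2R$ in $X(I)$ whenever $\|\mathbf b\|_{\mathcal B}+\|U_0\|_{\mathcal E}<R$ and $|I|\le c(R)$. The fixed point depends smoothly on the data by the implicit function theorem. Repeating this construction gives a maximal solution, which continues as long as $\|U(t)\|_{\mathcal E}$ stays bounded. On a compact subinterval, smooth dependence follows by composing finitely many local solution maps.

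**Step 2: uniqueness.** Let $U\in C\mathcal E$ be any solution of (12). Apply the Hölder and Sobolev inequalities successively in (11). This gives $\rho,j\in CL^r$ for $4/3\le r<2$, and $B\in CL^q$ for $4\le q<\infty$. Boundedness of the Riesz transforms gives $\nabla B_0,\nabla(\mathbf B-\mathbf b)\in CL^r$ for the same $r$.

Take $p=24/13$. By Hölder's inequality, $B_\mu u\in CW^{1,p}$ and $B_0v,\ \mathbf B\cdot\mathbf Du\in CL^p$. Since $L^p\subset H^{-1/12}$, we get $N(\mathbf b,U)\in C\mathcal E^-$. Lemma 1 gives $U\in S$, and then (13) gives $U\in X$. Two solutions in $X$ that agree at one time agree nearby, by the contraction estimate. Hence they agree throughout $I$.

**Step 3: the Chern–Simons equations.** By construction, $\operatorname{curl}\mathbf B=\rho$. By (9),
$$
\partial_t\mathbf B-\nabla B_0=\Delta^{-1}\big(\nabla^\perp\operatorname{div}j-\nabla\operatorname{curl}j\big)=j^\perp .
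$$

**Step 4: energy.** First take mollified data $(\mathbf b,U_0)$. By Lemma 4 and the equations, $u,v\in C^1H^k$ and $B,\partial_t\mathbf B\in CW^{k,\infty}$ for every $k$. This justifies the following computation.

Step 3 gives $D_0\mathbf Du=\mathbf Dv-ij^\perp u$. The last term contributes $-\int j^\perp\cdot j\,dx=0$ to $\frac d{dt}\|\mathbf Du\|_2^2$. Using (1) and integrating by parts, we obtain
$$
\frac d{dt}\big(\|v\|_2^2+\|\mathbf Du\|_2^2\big)=-2\operatorname{Re}\langle W(u),v\rangle=-\frac d{dt}\int V(|u|^2)\,dx,\tag{14}
$$
$$
\frac d{dt}\|u\|_2^2=2\operatorname{Re}\langle u,v\rangle .\tag{15}
$$
By continuous dependence, the integrated identities hold for all data. In particular, $E$ is conserved.

**Step 5: lifespan.** Put $M=\|u\|_2^2+\|v\|_2^2+\|\mathbf Du\|_2^2\le\mathcal I^2$. The diamagnetic and Sobolev inequalities give $\|u\|_q\lesssim_q M^{1/2}$ for $2\le q<\infty$. Hence $\|\rho\|_{4/3}\lesssim M$, and
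$$
\|\nabla u\|_2\le\|\mathbf Du\|_2+\|\mathbf B\|_4\|u\|_4\lesssim M^{1/2}\big(1+\|\mathbf b\|_4+M\big).
$$
So the solution continues as long as $M$ stays bounded.

By (14) and (15),
$$
|M'|\le2\|u-W(u)\|_2\|v\|_2\le C(1+M)^{m+1},
$$
where $C,m\ge1$ depend only on $V$. Thus $(1+M)^{-m}$ has Lipschitz constant at most $Cm$. It follows that $M$ stays bounded for
$$
|t|\le T:=(2Cm)^{-1}\big(1+\mathcal I(0)^2\big)^{-m}.
$$

If $V(r)\ge-\alpha^2r$, put $G=E+(1+\alpha^2)\|u\|_2^2$. Then $M\le G$, and (15) gives $|G'|\le(1+\alpha^2)G$. Hence $M(t)\le e^{(1+\alpha^2)|t|}G(0)$, and $I_*=\mathbb R$. ∎

## 5. Passage to Lorenz gauge: proof of the theorem

Given $d\in\mathcal H$, define
$$
\chi_0=-(1-\Delta)^{-1}\operatorname{div}\mathbf a,\qquad
\mathbf b=(1-\Delta)^{-1}\nabla\Delta^{-1}\operatorname{div}\mathbf a,\qquad
U_0=e^{-i\chi_0}(\phi_0,\psi_0).
$$
Then $\chi_0,\nabla\chi_0\in\dot H^{1/2}$ and $(\mathbf b,U_0)\in\mathcal B\times\mathcal E$, all depending smoothly on $d$. The field $\mathbf b+\nabla\chi_0$ is the curl-free part of $\mathbf a$. The constraint therefore says that
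$$
\mathbf a=\mathbf b+\nabla\chi_0+\nabla^\perp\Delta^{-1}\rho(0).\tag{16}
$$

**The gauge function.** Equations (2) and (3) require
$$
(\partial_t^2-\Delta)A_0=-\operatorname{curl}j,\qquad (A_0,\partial_tA_0)(0)=(a_0,\operatorname{div}\mathbf a).\tag{17}
$$
Suppose that $j\in C\dot H^{-1/2}$ and that $A_0$ solves (17), with $(A_0,\partial_tA_0)\in C(\dot H^{1/2}\times\dot H^{-1/2})$. Set
$$
\chi(t)=\chi_0+\int_0^t\big(A_0-\Delta^{-1}\operatorname{curl}j\big)\,dt'.\tag{18}
$$
Then $\chi,\partial_t\chi\in C\dot H^{1/2}$. Also $\partial_t\Delta\chi=\partial_t^2A_0$ by (17), and $\Delta\chi_0=\operatorname{div}\mathbf a-\operatorname{div}\mathbf b$. Therefore
$$
\Delta\chi=\partial_tA_0-\operatorname{div}\mathbf b\in C\dot H^{-1/2}.\tag{19}
$$
Hence $\nabla\chi\in C\dot H^{1/2}$, so $\chi\in\mathcal G$.

**Existence: (a) and (b).** Let $(B,U)$ be the solution given by Proposition 5 for $(\mathbf b,U_0)$, and let $j$ be its current. Fix a compact interval $I\subset I_*$ containing $0$. The solution of (17) is given by
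$$
\partial_tA_0-i|\nabla|A_0=e^{-it|\nabla|}\Big(\operatorname{div}\mathbf a-i|\nabla|a_0-\int_0^te^{it'|\nabla|}\operatorname{curl}j(t')\,dt'\Big).\tag{20}
$$
By (11),
$$
\operatorname{curl}j=-2iQ(\bar u,u)-2\operatorname{curl}(\bar u\,\mathbf Bu).
$$
By Lemma 3, applied to $\bar U$ and $U$, the first term contributes an element of $C\dot H^{-1/2}$ to (20). The factor $|J|^{1/2}$ in that lemma gives the continuity in time. The second term lies in $L^3L^{4/3}\subset L^1\dot H^{-1/2}$, by (7) and the bound
$$
\|\nabla(\bar u\,\mathbf Bu)\|_{4/3}\lesssim\|u\|_{H^1}\|\mathbf Bu\|_{H^1}.
$$
Taking real and imaginary parts in (20) gives $(A_0,\partial_tA_0)\in C(\dot H^{1/2}\times\dot H^{-1/2})$.

Define $\chi\in\mathcal G$ by (18), and set
$$
(A,\phi,\psi)=(B+\partial\chi,\ e^{i\chi}u,\ e^{i\chi}v)\in C\mathcal H .
$$
By (18), the time component of $A$ is indeed the function $A_0$ just constructed. By gauge invariance, $(A,\phi,\psi)$ solves (1)–(2). Equation (19) is the Lorenz condition (3). By (16) and (17), the initial data are $d$.

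The construction does not depend on $I$, so it defines a solution on $I_*$. Since $E$ and $\mathcal I$ are gauge invariant, (a) and (b) follow from Proposition 5.

**Uniqueness: (c).** Let $(A,\phi,\psi)\in C(I;\mathcal H)$ be any solution with data $d$. We may take $I$ compact. Then $j\in CL^{4/3}$, $\partial_tA_0\in C\dot H^{-1/2}$, and (17) holds. So (18) defines a function $\chi\in\mathcal G$.

Put $B=A-\partial\chi$ and $U=e^{-i\chi}(\phi,\psi)$. Equations (18), (19) and (2) give
$$
B_0=\Delta^{-1}\operatorname{curl}j,\qquad\operatorname{div}\mathbf B=\operatorname{div}\mathbf b,\qquad\operatorname{curl}\mathbf B=\rho .
$$
A vector field in $\dot H^{1/2}$ is determined by its divergence and curl, so $B$ is given by (11). Thus $U$ solves (12) with data $U_0$, and Proposition 5 shows that $d$ determines $U$, $B$ and $j$. The linear equation (17) then determines $A_0$, and (18) determines $\chi$. Hence $d$ determines $(A,\phi,\psi)$.

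**Dependence and regularity: (d).** The construction
$$
d\longmapsto(\chi_0,\mathbf b,U_0)\longmapsto(B,U)\longmapsto\chi\longmapsto(A,\phi,\psi)
$$
makes sense on a full neighbourhood of $d$ in $\mathcal H$, because the constraint was used only to identify $\mathbf A(0)$. The first, second and last steps have already been shown to be smooth. By (18)–(20) and the estimates above, $\chi\in\mathcal G$ is a continuous polynomial function of $d$, $B$ and $U$.

The composite map is therefore smooth into $C(I;\mathcal H)$. It commutes with translations, so Lemma 4 gives persistence of $\mathcal H^s$ regularity. Finally, (1)–(3) express the time derivative of each unknown through the unknowns and their spatial derivatives. So data lying in every $\mathcal H^s$ give a smooth solution. ∎
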